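\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\BBB}{\mathfrak{b}}
\newcommand{\CCC}{\mathfrak{c}}
\newcommand{\EEE}{\mathfrak{e}}
\newcommand{\GGG}{\mathfrak{g}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cone}{\mathrm{cone}}
\newcommand{\lra}{\longrightarrow}

\title{The curvature problem via semi-free resolutions}
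\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lowen and Van den Bergh which describes formal Maurer-Cartan elements in the Hochschild complex of a dg category by means of Morita deformations. Over a semi-free resolution, such an element amounts to a derivation and a curvature, so the argument needs no higher operations. We also show that the nilpotence hypothesis in the theorem is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero and put $R = k[[t]]$. Let $\AAA_0$ be a small dg $k$-category with Hochschild complex $\CC(\AAA_0)$. Denote by $\MC(\AAA_0)$ the set of gauge equivalence classes of Maurer-Cartan elements
$$t\phi = t\phi^{(0)} + t^2\phi^{(1)} + \dots \in t\,(\Sigma\CC(\AAA_0))^1[[t]].$$
Such an element deforms $\AAA_0$ into a curved $A_\infty$-category, whose curvature is the component of arity zero. The arity zero component of the Hochschild cocycle $\phi^{(0)}$ gives, for each object $A$, an element
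$$\chi_A \in H^2\AAA_0(A,A),$$
which only depends on the gauge equivalence class. We call that class \emph{nilpotent} if every $\chi_A$ is nilpotent in the algebra $H^*\AAA_0(A,A)$.

The \emph{curvature problem} asks for a description of $\MC(\AAA_0)$ in terms of ordinary dg categories. For this purpose, Lowen and Van den Bergh \cite{LV} use \emph{Morita deformations}: $R$-linear dg categories whose reduction modulo $t$ comes with a Morita equivalence to $\AAA_0$. These are identified up to torsion Morita equivalence, and the Morita invariance of the Hochschild complex gives a map
$$\Theta: \Def_{\mathrm{tMor}}(\AAA_0;R) \lra \MC(\AAA_0).$$
The definitions are recalled in \S\ref{parmain}, where we prove the following.

\begin{theorem}\label{thmintro}
The map $\Theta$ is well defined and injective. Its image is the set of nilpotent classes.
\end{theorem}

\begin{corollary}
If $\AAA_0$ has bounded above cohomology, then $\Theta$ is bijective.
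\end{corollary}

This is the main theorem of \cite{LV} (Theorems 1.1 and 5.4 there), together with the converse statement that every class in the image is nilpotent. In \cite{LV} the need for a hypothesis is shown by one example, the graded field.

Our approach is to resolve $\AAA_0$ before deforming it. If $\AAA_0$ is semi-free, then $\Sigma\CC(\AAA_0)$ is quasi-isomorphic to the dg Lie subalgebra formed by the cochains of arity zero and the derivations (Proposition \ref{propder}). Every class is then represented by a new differential $d$ on $\AAA_0[[t]]$ and a curvature $tc$, with the composition left unchanged. We use this twice.

For the description of the image, we twist $2 \times 2$ matrices over $\AAA_0[[t]]$ by
$$\delta = \begin{pmatrix} 0 & t \\ -c & 0 \end{pmatrix}.$$
Since $d\delta = 0$ and $\delta^2 = -tc$, the result is a dg category. Column vectors form a bimodule linking it to the curved deformation, and this bimodule identifies its class. For injectivity, we note that the arrow category of a semi-free bimodule between semi-free categories is again semi-free. Deforming it therefore produces a dg bimodule directly.

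As a result, the proof needs neither twisted objects over curved $A_\infty$-categories nor their convergence conditions and transport maps, which take up much of \cite{LV}. There are no units to strictify, and no $A_\infty$-categories or $A_\infty$-bimodules to rectify. Beyond standard dg homological algebra, we quote only the two invariance theorems which are needed to define $\Theta$. The same argument gives the infinitesimal theorem of \cite{LV}, see \S\ref{parinf}.

We close with the origin of the ingredients and with related work. The matrix $\delta$ is the two-sided cone of \cite[\S 2.4]{LV}. The use of arrow categories to compare deformations, and of the cone of a nilpotent class as a generator, goes back to Keller and Lowen \cite{KL} and is also the method of \cite{LV}. Proposition \ref{proptor} is a result of \cite[\S 4.3]{LV}. We prove it by testing a unit and a counit modulo $t$, as Lehmann does for filtered derived categories \cite{Le}. The necessity of nilpotence rests on the first order obstruction studied in \cite{Lo}, \cite{KL}. The short bimodule resolution of a free algebra is classical \cite{CQ}, and so is the use of derivations of a cofibrant model in deformation theory \cite{H}. Our contribution is to apply these last two to the category and to the arrow category, which makes the whole proof strict. A different passage to curved dg algebras, by a curved Yoneda embedding, is used at first order in \cite{Le}. Blanc, Katzarkov and Pandit \cite{BKP} use Lurie's formal moduli problems to treat categories with a cohomologically bounded above compact generator. They obtain an equivalence of deformation spaces in any characteristic, which we do not reprove. For derived categories in which the curvature is kept, see \cite{LL}.

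\section{Curved dg categories and derivations}

After fixing conventions in \S\ref{parconv}, we recall in \S\ref{partransp} how Maurer-Cartan classes move along Morita bimodules. The reduction to derivations is carried out in \S\ref{parder}.

\subsection{Conventions}\label{parconv}
Modules are right modules, and the Koszul sign rule is in force. A $\BBB$-$\AAA$-bimodule $M$ has values $M(A,B)$, with $\BBB$ acting on the left and $\AAA$ on the right. Its \emph{arrow category} is the disjoint union of $\AAA$ and $\BBB$, with $M(A,B)$ added as the morphisms from $A$ to $B$. We call $M$ \emph{Morita} if $- \otimes^L_{\BBB} M: D(\BBB) \to D(\AAA)$ is an equivalence. This holds if and only if the $M(-,B)$ are compact generators and the maps $\BBB(B,B') \to \RHom_{\AAA}(M(-,B),M(-,B'))$ are quasi-isomorphisms \cite{K1}. Morita bimodules are invertible for $\otimes^L$.

A subscript $0$ on an $R$-linear object denotes reduction modulo $t$, and $V[[t]]$ is formed degreewise. An $R$-linear category or (bi)module is \emph{flat} if its values are degreewise flat over $R$. It is \emph{$R$-cofibrant} if its values are cofibrant complexes, and then it is flat. For a flat complex $V$, the map $\cone(t: V \to V) \to V_0$ is a quasi-isomorphism. Hence reduction preserves quasi-isomorphisms between flat complexes.

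A dg category or dg (bi)module over $k$ or $R$ is \emph{semi-free} if, forgetting the differential, it is free on a well-ordered set of homogeneous generators, and the differential of each generator involves only earlier ones. We use the following standard facts \cite[Appendices B, C]{D}, \cite[\S 2]{T}. Dg categories and dg (bi)modules have semi-free resolutions; for categories these are quasi-equivalences which are the identity on objects. Semi-free (bi)modules are cofibrant, and semi-free $R$-linear categories are $R$-cofibrant. Over $R$-cofibrant categories, semi-free (bi)modules are $R$-cofibrant, and a semi-free bimodule is cofibrant as a module on either side.

\subsection{Transport of Maurer-Cartan classes}\label{partransp}
For a dg Lie algebra $\GGG$ over $k$, let $\MC(\GGG)$ be the set of Maurer-Cartan elements in $t\GGG^1[[t]]$ modulo the gauge group $\exp(t\GGG^0[[t]])$. Thus $\MC(\AAA_0) = \MC(\Sigma\CC(\AAA_0))$. The definition of $\Theta$ rests on two theorems.

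\begin{enumerate}
\item[(A)] (Goldman-Millson, in the form of \cite{Y}.) A quasi-isomorphism $\GGG \to \GGG'$ of dg Lie algebras induces a bijection $\MC(\GGG) \to \MC(\GGG')$. The same holds with $R$ replaced by $k[t]/t^{n+1}$.
\item[(B)] (Keller \cite[\S 4]{K2}; see also \cite[\S 5.4]{K3}.) Let $M_0$ be a Morita $\BBB_0$-$\AAA_0$-bimodule with arrow category $\EEE_0$. The restriction maps
$$\Sigma\CC(\BBB_0) \longleftarrow \Sigma\CC(\EEE_0) \lra \Sigma\CC(\AAA_0)$$
are quasi-isomorphisms of dg Lie algebras. The resulting isomorphism in the homotopy category depends only on the isomorphism class of $M_0$ in the derived category of bimodules, and it is compatible with $\otimes^L$.
\end{enumerate}
They yield bijections
$$\Phi_{M_0}: \MC(\BBB_0) \lra \MC(\AAA_0), \qquad \Phi_{P_0 \otimes^L M_0} = \Phi_{M_0}\Phi_{P_0}.$$
By construction, $\Phi_{M_0}(\theta) = \theta'$ means that some class in $\MC(\EEE_0)$ restricts to $\theta$ and to $\theta'$.

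A \emph{cdg category} is a graded category $\AAA$ with a derivation $d$ of degree one and curvature elements $h_A \in \AAA(A,A)^2$, such that
$$dh_A = 0, \qquad d^2f = h_{A'}f - fh_A \quad \text{for } f \in \AAA(A,A').$$
A \emph{cdg bimodule} is a graded bimodule with a map $d$ of degree one which satisfies the Leibniz rule on both sides and $d^2x = h_Bx - xh_A$ for $x \in M(A,B)$. Its arrow category is then a cdg category.

A \emph{cdg deformation} of $\AAA_0$ is a flat $R$-linear cdg category $\AAA$, with curvature divisible by $t$, which reduces to $\AAA_0$. A graded $k$-linear section of $\AAA \to \AAA_0$ identifies the $t$-adic completion of $\AAA$ with $\AAA_0[[t]]$. The curvature, differential and composition then differ from those of $\AAA_0$ by a Maurer-Cartan element. Another section changes the identification by an automorphism congruent to $1$ modulo $t$, which is the exponential of a cochain of arity one. So we obtain a well defined class $[\AAA] \in \MC(\AAA_0)$. If $h_A = tc_A$, then $\chi_A$ is the class of $c_A$ modulo $t$, up to a sign which depends on conventions and plays no role.

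\begin{lemma}\label{lembim}
Let $\AAA$ and $\BBB$ be cdg deformations, and let $M$ be a flat cdg $\BBB$-$\AAA$-bimodule such that $M_0$ is Morita. Then $\Phi_{M_0}[\BBB] = [\AAA]$.
\end{lemma}

\begin{proof}
The arrow category of $M$ is a cdg deformation of that of $M_0$, and its class restricts to $[\BBB]$ and $[\AAA]$.
\end{proof}

\begin{lemma}\label{lemnil}
A class $\theta \in \MC(\BBB_0)$ is nilpotent if and only if $\Phi_{M_0}(\theta)$ is.
\end{lemma}

\begin{proof}
Since $M_0$ is invertible, it suffices to treat the case that $\theta$ is nilpotent. Choose a Maurer-Cartan element on the arrow category which restricts to the two classes, and let $\psi$ be its coefficient of $t$. In arity one, the cocycle equation for $\psi$ says that the commutator with its arity zero component is null-homotopic. Hence $\chi_B x = x\chi_A$ for all $x \in H^*M_0(A,B)$.

Fix $A$. The $X \in D(\AAA_0)$ for which some power of $\chi_A$ annihilates $H^*X(A)$ form a thick subcategory. It contains the compact generators $M_0(-,B)$, and hence all compact objects. Taking $X = \AAA_0(-,A)$ shows that $\chi_A$ is nilpotent.
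\end{proof}

\subsection{Derivations}\label{parder}
Let $\GGG(\AAA_0) \subseteq \Sigma\CC(\AAA_0)$ consist of the cochains $(\xi_0,\xi_1,0,0,\dots)$ for which $\xi_1$ is a graded derivation of $\AAA_0$. This is a dg Lie subalgebra, since derivations are closed under commutators and their bracket with the composition is zero, while the bracket of $\xi_0$ with the composition is an inner derivation. Its Maurer-Cartan elements are the cdg deformations on $\AAA_0[[t]]$ with undeformed composition.

\begin{proposition}\label{propder}
If $\AAA_0$ is semi-free, then $\GGG(\AAA_0) \subseteq \Sigma\CC(\AAA_0)$ is a quasi-isomorphism. Hence $\MC(\GGG(\AAA_0)) \to \MC(\AAA_0)$ is bijective. In particular, every class in $\MC(\AAA_0)$ is the class of a cdg deformation.
\end{proposition}

\begin{proof}
We take tensor products over the span of the identity morphisms. Let $\Omega$ be the kernel of the composition $\AAA_0 \otimes \AAA_0 \to \AAA_0$, and put $Df = f \otimes 1 - 1 \otimes f$. Then $D: \AAA_0 \to \Omega$ is the universal derivation. So $\Omega$ is the free graded bimodule on the $Dv$, where $v$ runs through the generators of $\AAA_0$. Since $d(Dv) = D(dv)$ involves only the $Dw$ with $w < v$, the resolution
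$$K = \cone(\Omega \lra \AAA_0 \otimes \AAA_0)$$
of the diagonal bimodule is semi-free. The bar resolution $\bigoplus_{p \geq 0} \AAA_0 \otimes (\Sigma\AAA_0)^{\otimes p} \otimes \AAA_0$ is also cofibrant. It maps to $K$ by the identity for $p = 0$, by the bar differential for $p = 1$, and by zero for $p \geq 2$. This is a map between cofibrant resolutions of $\AAA_0$, so it is a homotopy equivalence. Taking bimodule maps into $\AAA_0$ turns it into the inclusion $\Sigma^{-1}\GGG(\AAA_0) \subseteq \CC(\AAA_0)$. The remaining claims follow from (A).
\end{proof}

\section{Deformations of bimodules}

Each half of Theorem \ref{thmintro} requires a bimodule to be constructed. The one in \S\ref{parrem} links a curved deformation to an uncurved one. The one in \S\ref{parlift} links two uncurved deformations whose classes correspond.

\subsection{Removing curvature}\label{parrem}

\begin{proposition}\label{proprem}
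Let $\AAA$ be a cdg deformation of $\AAA_0$ such that $[\AAA]$ is nilpotent. There exist a flat dg category $\BBB$ with the same objects, and a flat cdg $\BBB$-$\AAA$-bimodule $M$, such that $M_0$ is Morita.
\end{proposition}

\begin{proof}
Write $h_A = tc_A$. From $dh_A = 0$ and flatness we get $dc_A = 0$. Let $W = k \oplus k\epsilon$ be the exterior algebra on $\epsilon$ of degree $-1$. In $\End_k(W)$ we have multiplication by $\epsilon$ and the derivative $\partial$ of degree $1$, with $\epsilon^2 = \partial^2 = 0$ and $\epsilon\partial + \partial\epsilon = 1$. Define a graded category and a graded $\BBB$-$\AAA$-bimodule by
$$\BBB(B,B') = \AAA(B,B') \otimes_k \End_k(W), \qquad M(A,B) = \AAA(A,B) \otimes_k W,$$
and extend $d$ as $d \otimes 1$. The elements $\delta_B = t\partial - c_B\epsilon \in \BBB(B,B)^1$ satisfy $d\delta_B = 0$ and $\delta_B^2 = -h_B$. For $f \in \BBB(B,B')$ and $x \in M(A,B)$, put
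$$\nabla f = df + \delta_{B'}f - (-1)^{|f|}f\delta_B, \qquad \nabla x = dx + \delta_Bx.$$
The Leibniz rules hold, and
$$\nabla^2f = (h_{B'} + \delta_{B'}^2)f - f(h_B + \delta_B^2) = 0, \qquad \nabla^2x = (h_B + \delta_B^2)x - xh_A = -xh_A.$$
So $(\BBB,\nabla)$ is a dg category and $(M,\nabla)$ is a cdg bimodule.

Modulo $t$, the module $M_0(-,B)$ is the cone of multiplication by $\pm c_B$ from $\Sigma^{-1}\AAA_0(-,B)$ to $\Sigma\AAA_0(-,B)$. It is therefore semi-free and compact. By the Yoneda lemma, the maps $\BBB_0(B,B') \to \Hom_{\AAA_0}(M_0(-,B),M_0(-,B'))$ are isomorphisms. Finally, suppose $\RHom_{\AAA_0}(M_0(-,B),X) = 0$ for all $B$. Then the nilpotent element $\chi_B$ acts bijectively on $H^*X(B)$, so $X$ is acyclic. Thus $M_0$ is Morita.
\end{proof}

\subsection{Lifting Morita bimodules}\label{parlift}

\begin{proposition}\label{proplift}
Let $\BBB$ and $\CCC$ be semi-free dg categories over $R$, and let $P_0$ be a Morita $\BBB_0$-$\CCC_0$-bimodule with $\Phi_{P_0}[\BBB] = [\CCC]$. Then $P_0$ is isomorphic, in the derived category of bimodules, to the reduction of a flat dg $\BBB$-$\CCC$-bimodule.
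\end{proposition}

\begin{proof}
The generators identify $\BBB$ with $R \otimes_k \BBB_0$ as a graded category. So the completion of $\BBB$ is given by a Maurer-Cartan element $\beta \in t\GGG(\BBB_0)^1[[t]]$ without curvature. In the same way $\CCC$ gives $\gamma \in t\GGG(\CCC_0)^1[[t]]$.

We may assume that $P_0$ is semi-free. Then so is its arrow category $\EEE_0$: take the generators of $\BBB_0$ and $\CCC_0$, followed by those of $P_0$. By hypothesis, some class in $\MC(\EEE_0)$ restricts to $[\BBB]$ and $[\CCC]$. Apply Proposition \ref{propder} to $\EEE_0$, $\BBB_0$ and $\CCC_0$. It shows that this class has a representative $\xi \in t\GGG(\EEE_0)^1[[t]]$, and that the image of $\xi$ under the restriction map
$$\GGG(\EEE_0) \lra \GGG(\BBB_0) \times \GGG(\CCC_0)$$
is gauge equivalent to $(\beta,\gamma)$. This map is surjective, because a derivation can be prescribed freely on generators. Lifting the gauge transformation, we may therefore assume that $\xi$ restricts to $(\beta,\gamma)$.

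Every object of $\EEE_0$ lies in $\BBB_0$ or $\CCC_0$, so $\xi$ has no curvature. Hence it makes $P_0[[t]]$ a dg bimodule over the completions of $\BBB$ and $\CCC$, and by restriction over $\BBB$ and $\CCC$. This bimodule is flat and reduces to $P_0$.
\end{proof}

\section{Torsion Morita equivalences}

In this section we show that a lift of a Morita bimodule induces an equivalence of torsion derived categories.

For an $R$-cofibrant dg category $\BBB$, let $\NN(\BBB) \subseteq D(\BBB)$ consist of the modules on whose cohomology $t$ acts bijectively. This is the kernel of the derived torsion functor $R\Gamma(X) = \Sigma^{-1}\cone(X \to X[t^{-1}])$. Following \cite[\S 4]{LV}, the \emph{torsion derived category} $D_{tor}(\BBB)$ is the left orthogonal of $\NN(\BBB)$. Restriction of scalars identifies $D(\BBB[t^{-1}])$ with $\NN(\BBB)$, so $X \mapsto X[t^{-1}]$ is left adjoint to the inclusion of $\NN(\BBB)$. Consequently
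\begin{equation}\label{eqquot}
D_{tor}(\BBB) \lra D(\BBB)/\NN(\BBB)
\end{equation}
is an equivalence. A $\BBB$-$\CCC$-bimodule $P$ is \emph{torsion Morita} if $- \otimes^L_{\BBB} P$ restricts to an equivalence $D_{tor}(\BBB) \to D_{tor}(\CCC)$.

\begin{proposition}\label{proptor}
Let $\BBB$ and $\CCC$ be $R$-cofibrant, and let $P$ be a semi-free $\BBB$-$\CCC$-bimodule. If $P_0$ is Morita, then $P$ is torsion Morita.
\end{proposition}

\begin{proof}
The adjoint dg functors $F = - \otimes_{\BBB} P$ and $G = \Hom_{\CCC}(P,-)$ preserve quasi-isomorphisms, as $P$ is cofibrant on either side. On modules killed by $t$, they coincide with the adjoint pair defined by the semi-free Morita bimodule $P_0$. On such modules the unit and counit are therefore quasi-isomorphisms.

Let $Z(X)$ be the cone of the unit $X \to GF(X)$. Then $Z$ is an $R$-linear dg functor which preserves quasi-isomorphisms. Every object of $D(\BBB)$ is represented by a flat module $X$, and for such $X$ we have
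$$\cone(t: Z(X) \to Z(X)) \cong Z(\cone(t: X \to X)) \simeq Z(X/tX) \simeq 0.$$
So the cone of the unit lies in $\NN(\BBB)$. In the same way, the cone of the counit lies in $\NN(\CCC)$.

Being $R$-linear, $F$ and $G$ preserve the subcategories $\NN$. Hence they induce inverse equivalences between $D(\BBB)/\NN(\BBB)$ and $D(\CCC)/\NN(\CCC)$. Since $G$ preserves $\NN$, its left adjoint $F$ preserves $D_{tor}$. The claim follows from \eqref{eqquot}.
\end{proof}

\section{The curvature problem}

We now assemble the proof of Theorem \ref{thmintro} in \S\ref{parmain}, and adapt it to infinitesimal deformations in \S\ref{parinf}.

\subsection{Formal Morita deformations}\label{parmain}
We use the notions of \cite[\S 5.2]{LV}.

\begin{definition}\label{defmor}
A \emph{Morita deformation} of $\AAA_0$ is a pair $(\BBB,M_0)$, where $\BBB$ is an $R$-cofibrant dg category and $M_0$ is a Morita $\BBB_0$-$\AAA_0$-bimodule. We write $(\BBB,M_0) \sim (\CCC,N_0)$ if there is an $R$-cofibrant torsion Morita $\BBB$-$\CCC$-bimodule $P$ with
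\begin{equation}\label{eqcomp}
P_0 \otimes^L_{\CCC_0} N_0 \cong M_0
\end{equation}
in the derived category of bimodules. We put $\Theta(\BBB,M_0) = \Phi_{M_0}[\BBB]$.
\end{definition}

Part (1) of the next theorem shows in particular that $\sim$ is an equivalence relation. Its set of classes is $\Def_{\mathrm{tMor}}(\AAA_0;R)$.

\begin{theorem}\label{thmmain}
Let $\AAA_0$ be a small dg $k$-category.
\begin{enumerate}
\item We have $(\BBB,M_0) \sim (\CCC,N_0)$ if and only if $\Theta(\BBB,M_0) = \Theta(\CCC,N_0)$.
\item A class in $\MC(\AAA_0)$ is in the image of $\Theta$ if and only if it is nilpotent.
\item If for each $A$ all elements of $H^2\AAA_0(A,A)$ are nilpotent, then $\Theta$ is a bijection $\Def_{\mathrm{tMor}}(\AAA_0;R) \to \MC(\AAA_0)$. This applies if each $H^*\AAA_0(A,A)$ is bounded above.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose $P$ is a flat dg $\BBB$-$\CCC$-bimodule satisfying \eqref{eqcomp}. Then $P_0$ is Morita, and Lemma \ref{lembim} gives
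$$\Phi_{M_0}[\BBB] = \Phi_{N_0}\Phi_{P_0}[\BBB] = \Phi_{N_0}[\CCC].$$
This proves the direct implication. Moreover, a semi-free resolution of $P$ still satisfies \eqref{eqcomp}, and it is torsion Morita by Proposition \ref{proptor}. So $(\BBB,M_0) \sim (\CCC,N_0)$ holds as soon as some flat dg bimodule satisfies \eqref{eqcomp}.

It follows that $\sim$ is transitive, by tensoring semi-free bimodules. It also follows that for a semi-free resolution $\BBB' \to \BBB$, with $M'_0$ the restriction of $M_0$, we have
$$(\BBB',M'_0) \sim (\BBB,M_0) \sim (\BBB',M'_0);$$
here we use $\BBB$ as a $\BBB'$-$\BBB$-bimodule and as a $\BBB$-$\BBB'$-bimodule. For the converse implication we may thus assume that $\BBB$ and $\CCC$ are semi-free. Put $P_0 = M_0 \otimes^L_{\AAA_0} N_0^{-1}$. If $\Phi_{M_0}[\BBB] = \Phi_{N_0}[\CCC]$, then $\Phi_{P_0}[\BBB] = [\CCC]$, and Proposition \ref{proplift} provides a flat dg bimodule satisfying \eqref{eqcomp}.

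(2) The class of a dg deformation $\BBB$ has $\chi_B = 0$ for all $B$. So $\Theta(\BBB,M_0)$ is nilpotent by Lemma \ref{lemnil}.

Conversely, let $\theta \in \MC(\AAA_0)$ be nilpotent. Take a semi-free resolution $\AAA'_0 \to \AAA_0$, and let $Q_0$ be $\AAA_0$ viewed as a Morita $\AAA'_0$-$\AAA_0$-bimodule. By Proposition \ref{propder} we have $\Phi_{Q_0}^{-1}(\theta) = [\AAA']$ for a cdg deformation $\AAA'$ of $\AAA'_0$, and this class is nilpotent by Lemma \ref{lemnil}. Proposition \ref{proprem} gives a flat dg category $\BBB$ and a flat cdg $\BBB$-$\AAA'$-bimodule $M$ with $M_0$ Morita. Replace $\BBB$ by a semi-free resolution and restrict $M$ along it. The resolution remains a quasi-equivalence modulo $t$, so $M_0$ remains Morita, and now $\BBB$ is $R$-cofibrant. By Lemma \ref{lembim},
$$\Theta(\BBB, M_0 \otimes^L_{\AAA'_0} Q_0) = \Phi_{Q_0}\Phi_{M_0}[\BBB] = \Phi_{Q_0}[\AAA'] = \theta.$$

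(3) Under the hypothesis, every class is nilpotent.
\end{proof}

\begin{remark}
The category $\BBB$ constructed in (2) has the same objects as $\AAA_0$, so it is a dg algebra if $\AAA_0$ is one. Before the last resolution, it has the form $\BBB_0[[t]]$. In the notation of Proposition \ref{proprem} we have $\nabla\epsilon = t$. Hence $t$ acts as zero on the cohomology of every $\BBB$-module, and $D_{tor}(\BBB) = D(\BBB)$.
\end{remark}

\begin{example}
Consider the graded field $k[x,x^{-1}]$ with $|x| = 2$, and the Maurer-Cartan element $t^nx$ of arity zero, with $n \geq 1$. Here $\chi = x$ for $n = 1$, and $\chi = 0$ for $n \geq 2$. So the class lies in the image of $\Theta$ exactly when $n \geq 2$, in agreement with \cite[\S 5.3]{LV}.
\end{example}

\subsection{Infinitesimal Morita deformations}\label{parinf}
Put $R_n = k[t]/t^{n+1}$. In Definition \ref{defmor}, replace $R$ by $R_n$ and ``torsion Morita'' by ``Morita''. This defines $\Def_{\mathrm{Mor}}(\AAA_0;R_n)$ and a map $\Theta_n$ to the set $\MC(\AAA_0;R_n)$ of Maurer-Cartan classes over $R_n$. The following is \cite[Theorem 5.6]{LV}.

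\begin{theorem}
Suppose that every complex $\AAA_0(A,A')$ has bounded above cohomology. Then $\Theta_n$ is well defined and injective, and its image contains every class which extends to $R_{n+1}$.
\end{theorem}

\begin{proof}
Flat $R_n$-modules are free, and we read $V[[t]]$ as $V \otimes_k R_n$. The proof of Theorem \ref{thmmain} applies with three changes.

First, when passing to resolutions we used that reduction preserves quasi-isomorphisms between flat complexes. Over $R_n$ it does so for cofibrant complexes. Now a complex $V$ of free $R_n$-modules with $H^*V_0$ bounded above is cofibrant. Indeed, by the homological perturbation lemma it is homotopy equivalent to a complex with underlying graded module $H^*V_0 \otimes_k R_n$, which is free and bounded above. This covers the values of all the flat categories and bimodules that we resolve, since their reductions compute $\RHom$ between compact objects of $D(\AAA_0)$.

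Second, every module is a finite extension of modules killed by $t$. So in the proof of Proposition \ref{proptor} the unit and counit are quasi-isomorphisms, and $P$ is Morita.

Third, the construction in Proposition \ref{proprem} requires $dc_A = 0$. Transport the extended class to $\AAA'_0$, and represent it by a cdg deformation over $R_{n+1}$ with curvature $tc_A$. There we have $t\,dc_A = 0$, so $dc_A = 0$ modulo $t^{n+1}$. We can thus apply the construction to the reduction modulo $t^{n+1}$. The elements $\chi_A$ are nilpotent for degree reasons.
\end{proof}

\end{document}
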